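\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\begin{document}

\title{Uniform simulation of It\^o diffusions\\ and its complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $d$-dimensional diffusion and its driving Wiener process are to be simulated so that the error, uniformly in time, is almost surely at most a prescribed number $r$. We construct such a method for all bounded Lipschitz coefficients, with no ellipticity or differentiability assumption. Its expected cost is polynomial in $1/r$, and it evaluates the coefficients $O(r^{-d-2-\epsilon})$ times on average. We also prove that every such method needs $r^{-d-1}$ evaluations, up to logarithmic factors. Thus an almost sure guarantee brings a curse of dimensionality which is absent in mean-square approximation. Finally, we show that uniform simulation is possible, without a cost bound, for every well-posed equation with effectively continuous coefficients of linear growth. This includes the Cox-Ingersoll-Ross and Heston models for all parameter values.
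\end{abstract}

\section{Introduction}

Consider the It\^o stochastic differential equation (SDE)
\begin{equation}
dX(t)=b(t,X(t))dt+\sigma(t,X(t))dw(t),\quad X(0)=0,\quad 0\le t\le1, \label{sde}
\end{equation}
where $X$ takes values in $\R^d$ and $w$ is a $q$-dimensional Wiener process. Other initial values and time intervals reduce to these by a shift and a rescaling. Put $Z=(w,X)$. Given $r>0$, we want to generate in finitely many operations a path $\overline Z=(\overline w,\overline X)$ such that
\begin{equation}
\sup_{0\le t\le1}|\overline Z(t)-Z(t)|\le r\quad\text{almost surely.} \label{uni}
\end{equation}
No scheme on a fixed time grid has this property, even for $X=w$.

Milstein and Schoenmakers \cite{MS1} studied this requirement for the Cox-Ingersoll-Ross (CIR) process. They combined the Doss-Sussmann transformation with first-passage times of $w$, and later they used exact simulation at random times \cite{MS2}. The same requirement is known as $\varepsilon$-strong or tolerance-enforced simulation. For Brownian motion and scalar equations see \cite{BPR,CH,PJR}, and for Bessel processes see \cite{DH}. The most general multidimensional result known to us is due to Blanchet, Chen and Dong \cite{BCD}. It rests on rough path theory and assumes that $b$ is once and $\sigma$ three times differentiable. For uniformly elliptic equations with $C^1$ coefficients, Blanchet, Jin and Liu \cite{BJL} recently sampled finite-dimensional distributions exactly at finite expected cost, improving on \cite{BZ}. The lower bounds in \cite{HHM,HJ} concern a different question, namely the number of observations of a given trajectory of $w$.

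The Doss-Sussmann and rough path methods both use a deterministic continuity estimate for the map from the noise to the solution. Such an estimate is not available when $\sigma$ is only Lipschitz continuous, which is the basic case of It\^o's theory. Two questions arise. Can (\ref{uni}) be achieved in this case, and what does it cost?

In this paper we answer both questions for bounded Lipschitz coefficients, which may degenerate in any way. We construct a method satisfying (\ref{uni}) whose expected number of operations is polynomial in $1/r$ (Theorem~\ref{main}), and we prove a lower bound for all methods (Theorem~\ref{lower}). Let $n(r)$ be the least expected number of coefficient evaluations with which (\ref{uni}) can be guaranteed on this class. Then, for every $\epsilon>0$ and all small $r$,
\begin{equation}
c\,r^{-d-1}\Big(\ln\frac1r\Big)^{-2d}\ \le\ n(r)\ \le\ C\,r^{-d-2-\epsilon}. \label{bounds}
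\end{equation}
In contrast, the Euler scheme reaches mean-square accuracy $r$ with about $r^{-2}$ evaluations in every dimension. The lower bound is not caused by null sets, since it persists if (\ref{uni}) may fail with probability $\exp(-r^{-2})$.

The exponent in (\ref{bounds}) has a simple origin. At resolution $r$, a Wiener trajectory has length of order $1/r$. So a change of $\sigma$ of size $r^2$ that is adapted to this trajectory can move the solution by $r$. To exclude such a change, our method inspects the coefficients on a mesh of size about $r^2$ in a whole tube of radius $r$, and this takes about $r^{-2}r^{-d}$ evaluations. The continuity estimate is replaced by a probabilistic test. We show that the true solution can leave the tube around a simulated path only if one of a list of exceptional events occurs. The conditional probabilities of these events can be computed exactly in polynomial time. Whether any of them occurs is then decided at random, without generating the infinitely many variables on which they depend. This last step follows the record-breaker technique of \cite{BS,BCD} and the union sampling of \cite{KLM}.

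We note some restrictions. The two exponents in (\ref{bounds}) differ by one, and we do not know the exact value. The polynomial bounding the total cost has a high degree, so the method is not meant for practical use. For non-Lipschitz equations, such as the CIR equation, we prove that (\ref{uni}) can be achieved (Theorem~\ref{general}) but we give no cost bound.

Section~2 defines the methods and a nested family of Euler schemes, and Section~3 contains the estimates for these schemes. One round of the method is described in Section~4, and the complete method is analysed in Section~5. The lower bound is proved in Section~6, and Section~7 treats non-Lipschitz coefficients.

\section{Uniform methods and nested Euler schemes}

\textbf{2.1} We write $|\cdot|$ for the maximum norm of a vector or matrix, $\|\cdot\|_\infty$ for the supremum norm of a path, and $\|\cdot\|_p$ for the $L^p$-norm of a random variable. Fix $d,q\ge1$ and $L\ge2$. Let $\cL$ be the class of pairs $(b,\sigma)$ such that both $f=b$ and $f=\sigma$ satisfy
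\[
|f(t,x)|\le L,\qquad |f(t,x)-f(s,y)|\le L(|t-s|+|x-y|).
\]

A \emph{method} is a randomized algorithm in real arithmetic. At unit cost it may perform an arithmetic operation or a comparison, evaluate the integer part, $\exp$, $\ln$ or the normal distribution function, draw a uniform random number, or make a \emph{query}. A query is an evaluation of $(b,\sigma)$ at one point. The method knows $d,q,L,r$, and it learns about the coefficients only through queries. It must stop almost surely and return a step function or a polygon $\overline Z$. We call it \emph{$r$-uniform} on a class of equations if, for each equation of the class, $\overline Z$ and $Z$ can be realized on one probability space so that (\ref{uni}) holds. As in \cite{MS1,BCD}, the Wiener process is thus simulated along with the solution.

In Sections 2--5 we fix $\gamma\in(0,1/12]$ and $(b,\sigma)\in\cL$. The positive constants $c,C$ depend only on $d,q,L,\gamma$ and may change from line to line. The integer $N_0$ is always assumed to exceed a sufficiently large constant $N_*$ of the same kind. For each \emph{level} $j=0,1,\dots$ put
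\begin{gather*}
N_{j+1}=N_j^2,\qquad \Delta_j=1/N_j,\qquad h_j=\Delta_j^2,\\
K_j=N_j^\gamma,\qquad \rho_j=K_j\sqrt{\Delta_j},\qquad r_j=K_j^3\sqrt{\Delta_j}.
\end{gather*}
When $j$ is fixed we omit it from $N,\Delta,h,K,\rho$. Let $G_j=h_j\mathbb Z\cap[0,1]$. The intervals between neighbouring points of $G_j$ are the \emph{steps} of level $j$. Each of them consists of $1/h_j$ steps of level $j+1$. The intervals $[t_i,t_{i+1}]$ with $t_i=i\Delta_j$ are the \emph{blocks} of level $j$.

\medskip\noindent\textbf{2.2} We build $w$ from random variables that take finitely many values, using quantile couplings as in \cite{KMT}. We describe one coordinate, and the $q$ coordinates are taken independent.

Let $g$ have the law $\mathcal N(0,h_j)$. Project $g$ onto $[-1,1]$ and round it down to a multiple of $h_j^2$. Denote the law of the result by $\nu_j$. The change is at most $h_j^2+g^8$, whose $L^p$-norm is at most $Ch_j^2$ for $2\le p\le N_j$. Alternatively, write $g$ as a sum of $1/h_j$ independent $\mathcal N(0,h_{j+1})$ variables and round each of them at level $j+1$. This changes $g$ by at most $Ch_j^3$ in $L^p$. So $\nu_j$ and the $(1/h_j)$-fold convolution of $\nu_{j+1}$ have a coupling with $L^p$-distance at most $Ch_j^2$. The quantile coupling minimizes all $L^p$-distances, so it satisfies this bound too. Let $\Pi_j$ be its transition kernel from the convolution to $\nu_j$.

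Suppose that independent increments $\xi^{j+1}(I')$ with law $\nu_{j+1}$ are attached to the steps of level $j+1$. For each step $I$ of level $j$ generate $\xi^j(I)$ from $\sum_{I'\subset I}\xi^{j+1}(I')$ by the kernel $\Pi_j$, independently for different $I$. The $\xi^j(I)$ are then independent with law $\nu_j$. By Kolmogorov's extension theorem the increments of all levels exist on one probability space. We denote by $\omega_k$ the collection of all increments of levels $0,\dots,k$. It is empty for $k<0$.

Put $w^j(t)=\sum_{I\subset[0,t]}\xi^j(I)$. Let $I$ be a step of level $j$, $i\ge j$ and $2\le p\le N_j$. The increments of $w^i$ and $w^{i+1}$ over $I$ differ by at most $Ch_jh_i$ in $L^p$. Hence these increments converge as $i\to\infty$, and the limits are independent and $\mathcal N(0,h_j)$-distributed. They are therefore the increments of a Wiener process $w$, and
\begin{equation}
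\|\xi^j([t,t+h_j])-(w(t+h_j)-w(t))\|_p\le Ch_j^2,\qquad 2\le p\le N_j. \label{noise}
\end{equation}
Let $\cF_t$ be generated by the increments of all levels whose steps lie in $[0,t]$. For $t\in G_j$, the increments of levels $\ge j$ whose steps lie in $[t,1]$ are independent of $\cF_t$. Consequently $w$ is an $(\cF_t)$-Wiener process. From now on $X$ is the solution of (\ref{sde}) driven by this $w$, and $X_{s,x}$ is the solution with $X_{s,x}(s)=x$.

\medskip\noindent\textbf{2.3} Fix $j$. For $t_i\le t<t_{i+1}$ let $b^j(t,\cdot)$ and $\sigma^j(t,\cdot)$ be the multilinear interpolations of the values of $b(t_i,\cdot)$ and $\sigma(t_i,\cdot)$ on the lattice $\Delta\mathbb Z^d$. They are bounded by $L$, they are Lipschitz in $x$ with constant $dL$, and they differ from $b$ and $\sigma$ by at most $2L\Delta$.

Let $[x]_j$ denote $x$ rounded down to the lattice $\Lambda_j=h^2\mathbb Z^d$. For $s\in G_j$ define the step function $Y=Y^j_{s,x}$ by $Y(s)=[x]_j$ and
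\[
Y(t+h)=\big[\,Y(t)+b^j(t,Y(t))h+\sigma^j(t,Y(t))\,\xi^j([t,t+h])\,\big]_j,\qquad t\in G_j,
\]
with $Y$ constant on $[t,t+h)$. Put $Y^j=Y^j_{0,0}$ and $Z^j=(w^j,Y^j)$. Since $|\xi^j|\le1$, we have surely
\begin{equation}
|Y^j_{s,x}(t)|\le|x|+C/h,\qquad |w^j(t)|\le1/h. \label{range}
\end{equation}
Summing the rounding errors and the errors (\ref{noise}) gives, for $t\in G_j$ and $2\le p\le N$,
\begin{gather}
Y(t)=x+\int_s^tb^j(u,Y(u))du+\int_s^t\sigma^j(u,Y(u))dw(u)+R(t),\label{rep}\\
\Big\|\max_{t\in G_j}|R(t)|\Big\|_p+\Big\|\max_{t\in G_j}|w^j(t)-w(t)|\Big\|_p\le Ch. \label{rem}
\end{gather}

\section{Auxiliary propositions}

\textbf{3.1} We use the Burkholder-Davis-Gundy inequality with a constant of order $\sqrt p$ (see \cite{BY}). Together with Minkowski's inequality it gives
\begin{equation}
\Big\|\sup_{s\le u\le t}\Big|\int_s^uH\,dw\Big|\Big\|_p^2\le Cp\int_s^t\|H(u)\|_p^2du,\qquad p\ge2. \label{bdg}
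\end{equation}
In particular, the oscillation of $Z$ or of $X_{s,x}$ on an interval of length $\tau$ has $L^p$-norm at most $C\sqrt{p\tau}$.

\begin{lemma}\label{euler}
Let $2\le p\le N$, $s\in G_j$ and $\Delta\le\tau\le1$. With maxima over $t\in G_j\cap[s,s+\tau]$,
\begin{align}
\big\|\max|Y^j_{s,x}(t)-X_{s,x}(t)|\big\|_p&\le Cp\Delta\sqrt\tau\,e^{Cp\tau},\label{ea}\\
\big\|\max|Y^j_{s,x}(t)-Y^j_{s,x'}(t)|\big\|_p&\le Ce^{Cp}(|x-x'|+h).\label{eb}
\end{align}
\end{lemma}

\begin{proof}
Let $e(u)$ be the left side of (\ref{ea}) with the maximum taken over $G_j\cap[s,u]$. The oscillation of $X_{s,x}$ on a step has $L^p$-norm at most $C\sqrt{ph}=C\sqrt p\,\Delta$. Hence
\[
\|\sigma^j(u,Y^j_{s,x}(u))-\sigma(u,X_{s,x}(u))\|_p\le C(\sqrt p\,\Delta+e(u)),
\]
and the same holds for $b$. By (\ref{rep})--(\ref{bdg}),
\[
e(t)^2\le Ch^2+Cp\int_s^t(p\Delta^2+e(u)^2)du .
\]
Gronwall's lemma and $h^2\le\Delta^2\tau$ give (\ref{ea}). If $e$ is defined from (\ref{eb}) instead, the Lipschitz property of $b^j,\sigma^j$ gives $e(t)^2\le C(|x-x'|+h)^2+Cp\int_s^te(u)^2du$, and (\ref{eb}) follows.
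\end{proof}

\noindent\textbf{3.2} The method will return a thinned version of $Z^j$. Let $\ell=\lceil\ln^2N\rceil$ and put
\[
z^j(t)=Z^j\big(\ell\Delta\lfloor t/(\ell\Delta)\rfloor\big),\qquad 0\le t\le1.
\]

\begin{proposition}\label{small}
For $s\in G_j$ and $x,x'\in\R^d$, each of the events
\begin{gather*}
\{\|Z^j-Z\|_\infty>\sqrt\Delta\},\qquad \{\|Z^j-z^j\|_\infty>r_j/4\},\\
\Big\{\sup_{s\le t\le1}|Y^j_{s,x}(t)-Y^j_{s,x'}(t)|>K(|x-x'|+h)\Big\}
\end{gather*}
has probability at most $\exp(-c\ln^2N)$. In particular, $\|Z^j-Z\|_\infty\to0$ almost surely.
\end{proposition}

\begin{proof}
Take $p=c'\ln N$ with $c'$ so small that $e^{Cp}\le N^{\gamma/2}$ in Lemma~\ref{euler}. Taking a maximum of at most $N^2$ random variables increases a common bound for their $L^p$-norms by the factor $N^{2/p}\le C$ at most. So the three suprema have $L^p$-norms at most
\[
Cp\Delta N^{\gamma/2},\qquad Cp\Delta N^{\gamma/2}+C\sqrt{p\ell\Delta},\qquad CN^{\gamma/2}(|x-x'|+h).
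\]
Each bound is at most $N^{-\gamma/4}$ times the corresponding threshold. By Markov's inequality the probabilities are at most $N^{-p\gamma/4}$. The last assertion follows from the Borel-Cantelli lemma.
\end{proof}

\noindent\textbf{3.3} The bounds just obtained are too weak to survive conditioning on the path $z^j$. A much stronger bound holds for the sum of the local errors. For $k>j$ and $0\le i<N$ define
\[
D_i=\max_{t\in G_j\cap[t_i,t_{i+1}]}\big|Y^k(t)-Y^j_{t_i,Y^k(t_i)}(t)\big| .
\]
With $\underline t=h\lfloor t/h\rfloor$, define also
\[
O=\sup_{0\le t\le1}\max\big(|Y^k(t)-Y^k(\underline t)|,\ |w^k(t)-w^j(t)|\big).
\]

\begin{proposition}\label{defect}
For every $k>j$ the event
\[
\cD^{j,k}=\Big\{\sum_{i=0}^{N-1}D_i>\rho\Big\}\cup\{O>\rho\}
\]
has probability at most $e^{-3N/4}$, where $N=N_j$ and $\rho=\rho_j$.
\end{proposition}

\begin{proof}
Condition on $\cF_{t_i}$. On the block $[t_i,t_{i+1}]$ compare both schemes with the exact solution started from $Y^k(t_i)$. That is, apply (\ref{ea}) at the levels $j$ and $k$ with $\tau=\Delta_j$. Since $p\tau\le1$, we get
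\[
E(D_i^p\,|\,\cF_{t_i})\le(pa)^p,\qquad p=1,\dots,N,\qquad\text{where } a=C\Delta^{3/2}.
\]
The case $p=N$ gives $P(D_i>eNa)\le e^{-N}$. The variable $V_i=\min(D_i/a,eN)$ is $\cF_{t_{i+1}}$-measurable, and $E(V_i^p|\cF_{t_i})\le(ep)^p$ for all integers $p\ge1$. As $p^p\le e^pp!$, it follows that $E(\exp(V_i/(2e^2))|\cF_{t_i})\le2$. Therefore
\[
P\Big(\sum_iV_i>4e^2N\Big)\le2^Ne^{-2N}\le e^{-N}.
\]
So outside an event of probability $(N+1)e^{-N}$ we have $\sum_iD_i\le4e^2Na=C\sqrt\Delta\le\rho$.

Now restrict the supremum in $O$ to one interval $[t,t+h)$, $t\in G_j$, or to the point $1$. By (\ref{rep})--(\ref{bdg}) its $L^N$-norm is at most $C\sqrt{Nh}=C\sqrt\Delta$. So it exceeds $\rho$ with probability at most $(C/K)^N\le e^{-N}$. Altogether $P(\cD^{j,k})\le(N^2+N+2)e^{-N}\le e^{-3N/4}$.
\end{proof}

\section{One-round approximation}

A round at level $j$ starts from a known value of $\omega_{j-2}$ and proposes the path $z^j$. Fix a possible value $(\omega,z)$ of the pair $(\omega_{j-2},z^j)$ and put
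\[
A=\{\omega_{j-2}=\omega,\ z^j=z,\ \|Z^j-z\|_\infty\le r_j/4\},\qquad Q=P(\,\cdot\,|A).
\]
We consider only pairs with $P(A)>0$. Let $z_X$ be the $X$-component of $z$. We say that $x$ is \emph{in the tube} at time $t$ if $|x-z_X(t)|\le r_j$. Let $m=m(j)$ be the first level with $\ln N_m\ge N^{2/3}$. Then $m>j$ and $\ln N_m<2N^{2/3}$.

The \emph{exceptional events} of the round are the following.
\begin{itemize}
\item For $0\le i<N$ and points $x,x'\in\Lambda_j$ in the tube at time $t_i$, the event $\cU(i,x,x')$. It occurs if for some $t\in G_j$, $t>t_i$,
\begin{equation}
|Y^j_{t_i,x}(t)-Y^j_{t_i,x'}(t)|>K(|x-x'|+h) \label{unst}
\end{equation}
and both trajectories are in the tube throughout $[t_i,t)$.
\item The event $\cD=\cD^{j,m}$.
\item For $k>m$, the event $\cT_k=\{\|Z^k-Z^{k-1}\|_\infty>2N_{k-1}^{-1/2}\}$.
\end{itemize}
These events are determined by $\omega_j$, $\omega_m$ and $\omega_k$, respectively, and we call $j$, $m$ and $k$ their levels. The number of events $\cU$ is at most $N^C$. We list all the events as $B_1,B_2,\dots$ in nondecreasing order of level.

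\begin{theorem}\label{shadow}
Almost surely on $A$, if no exceptional event occurs, then $\|Z-z\|_\infty\le r_j$.
\end{theorem}

\begin{proof}
Let $D_i$ and $O$ be as in Proposition~\ref{defect} with $k=m$. Put $y_i=Y^j_{t_i,Y^m(t_i)}$ for $0\le i<N$, so that $y_0=Y^j$. By the definition of $D_{l-1}$,
\begin{equation}
|y_l(t_l)-y_{l-1}(t_l)|\le D_{l-1}+h^2,\qquad 1\le l<N. \label{jump}
\end{equation}
We claim that for $t\in G_j$ and all $i$ with $t_i\le t$,
\begin{equation}
|y_i(t)-y_0(t)|\le K\sum_{l=1}^i(D_{l-1}+2h)\le K(\rho+2\Delta)\le r_j/8. \label{claim}
\end{equation}
The last two inequalities hold because $\cD$ does not occur and $K$ is large. We prove the first one by induction on $t$.

Suppose that (\ref{claim}) holds at all earlier grid times. On $A$ we have $\|y_0-z_X\|_\infty\le r_j/4$, so every $y_l$ is in the tube throughout $[t_l,t)$. Let $l\ge1$ and $t_l<t$. From time $t_l$ on, $y_l$ and $y_{l-1}$ are trajectories of the scheme started at the lattice points $y_l(t_l)$ and $y_{l-1}(t_l)$. The corresponding event $\cU$ does not occur, so (\ref{jump}) gives
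\[
|y_l(t)-y_{l-1}(t)|\le K(D_{l-1}+2h).
\]
For $t_l=t$ this inequality follows directly from (\ref{jump}). Summation over $l\le i$ proves (\ref{claim}).

At the times $t\in G_j\cap[t_i,t_{i+1}]$ we have $|Y^m(t)-y_i(t)|\le D_i\le\rho$. Together with (\ref{claim}) and $O\le\rho$ this gives
\[
\|Z^m-Z^j\|_\infty\le r_j/8+2\rho\le r_j/4 .
\]
Finally, no $\cT_k$ occurs and $Z^k\to Z$. Hence $\|Z-Z^m\|_\infty\le4N_m^{-1/2}\le r_j/2$. Adding $\|Z^j-z\|_\infty\le r_j/4$ completes the proof.
\end{proof}

We call the pair $(\omega,z)$ \emph{admissible} if
\begin{equation}
P(A)\ge e^{-N/4}\qquad\text{and}\qquad\sum_{\cU}Q(\cU)\le\frac12. \label{adm}
\end{equation}
Put $\beta_k=\exp(-(\ln N_k)^{4/3})$. These numbers decrease faster than every power of $N_k$, and $\sum_k\beta_k\le1/2$.

\begin{lemma}\label{rare}
{\rm(a)} With probability at least $1-\beta_j$ the following all hold: $\|Z^j-z^j\|_\infty\le r_j/4$, the pair $(\omega_{j-2},z^j)$ is admissible, and none of its events $\cU$ occurs.

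{\rm(b)} We have $P(\cD)\le\beta_m$ and $P(\cT_k)\le\beta_k$. If $(\omega,z)$ is admissible, then also $Q(\cD)\le\beta_m$ and $Q(\cT_k)\le\beta_k$ for all $k>m$.
\end{lemma}

\begin{proof}
(a) The collection $\omega_{j-2}$ has at most $C\sqrt N$ entries, because $1/h_{j-2}=\sqrt N$. The path $z^j$ is described by at most $N/\ell+1$ values. By (\ref{range}) each entry and each value ranges over a set of at most $N^C$ elements. So the number of pairs is at most $\exp(CN/\ln N)\le e^{N/8}$. The events $A$ with $P(A)<e^{-N/4}$ therefore have total probability at most $e^{-N/8}$.

Let $S$ be the number of triples $(i,x,x')$, with $x,x'\in\Lambda_j$ and $|x|,|x'|\le C/h$, for which (\ref{unst}) holds at some time. Here no tube condition is imposed, and $C$ is so large that all tubes lie in this range. By Proposition~\ref{small}, $ES\le N^C\exp(-c\ln^2N)$. The events $A$ are disjoint, so
\[
\sum_AP(A)\sum_{\cU}P(\cU|A)\le ES .
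\]
Hence the events $A$ that violate the second condition in (\ref{adm}) have total probability at most $2ES$. The probability that some $\cU$ occurs is at most $ES$. Adding these bounds to the bound for $\|Z^j-z^j\|_\infty$ in Proposition~\ref{small}, we obtain a total below $\beta_j$.

(b) Since $(\ln N_m)^{4/3}\le3N^{8/9}\le N/2$, Proposition~\ref{defect} gives $e^{N/4}P(\cD)\le e^{-N/2}\le\beta_m$. For $k>m$ we have $N\le(\ln N_{k-1})^{3/2}$ and $\ln N_k=2\ln N_{k-1}$. So by Proposition~\ref{small},
\[
e^{N/4}P(\cT_k)\le2\exp\big((\ln N_{k-1})^{3/2}-c\ln^2N_{k-1}\big)\le\beta_k .
\]
For an admissible pair $Q\le e^{N/4}P$, and (b) follows.
\end{proof}

\subsection{Simulation of the first exceptional event}\label{first}

Consider the lattice points
\begin{equation}
(t_i,x),\qquad 0\le i<N,\quad x\in\Delta\mathbb Z^d,\quad|x-z_X(t_i)|\le r_j+\Delta. \label{pts}
\end{equation}
The path $z$ is constant on each $[t_i,t_{i+1})$. So the values of $(b,\sigma)$ at these points determine $b^j$ and $\sigma^j$ in the tube. The number of these points is at most
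\begin{equation}
N(2r_j/\Delta+3)^d\le CN^{1+d/2+3\gamma d}. \label{count}
\end{equation}

\begin{lemma}\label{dp}
Let $B$ be an exceptional event of level $k$, or let $B$ be the sure event and $k=j$. In at most $N_k^C$ operations one can compute $P(A\cap B)$ exactly and, if it is positive, draw $\omega_k$ from $P(\,\cdot\,|A\cap B)$. If $k=j$, only queries at the points (\ref{pts}) are needed. Moreover, $\omega_j$ can be drawn conditionally on $\omega_{j-2}$ in at most $N_j^C$ operations and without queries.
\end{lemma}

\begin{proof}
Generate $\omega_k$ from left to right in time. At each step of level $k$ draw $\xi^k$ from $\nu_k$. Whenever a step of a lower level $i$ is completed, draw $\xi^i$ by the kernel $\Pi_i$, proceeding from higher to lower levels. For each level store the last increment, and for each level $i<k$ store the sum of the increments of level $i+1$ in the current step of level $i$. This is a time-inhomogeneous Markov chain with $1/h_k$ transitions and at most $\prod_{i\le k}N_i^C\le N_k^{2C}$ states. Its path determines $\omega_k$. The laws $\nu_i$, their convolutions and the kernels $\Pi_i$ are finite tables which can be computed in $N_i^C$ operations.

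Enlarge the state by the following registers.
\begin{itemize}
\item For $A$: the current value of $Z^j$, and a flag showing whether the conditions defining $A$ have held so far. The data $\omega$ and $z$ are fixed and are not part of the state.
\item For $\cU(i,x,x')$: the current values of the two trajectories, and a flag.
\item For $\cD$: the current values of $Z^m(t)$, $Y^m(\underline t)$ and the restarted trajectory $Y^j_{t_i,Y^m(t_i)}$, the running maximum defining $D_i$, the sum of the preceding $D_l$, and a flag for $O>\rho$.
\item For $\cT_k$: the current values of $Z^k$ and $Z^{k-1}$, and a flag.
\end{itemize}
Apart from the flags, all coordinates are multiples of $h_k^2$ and, by (\ref{range}), of size at most $N_k^C$. So the enlarged chain still has at most $N_k^C$ states, and $A\cap B$ is the event that its terminal state lies in a known set.

Compute by backward recursion, for every time and state, the probability $\pi$ of ending in this set. The initial value of $\pi$ is $P(A\cap B)$. The conditioned chain is obtained by multiplying each transition probability by the ratio of the new and old values of $\pi$. All this takes $N_k^C$ operations.

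A trajectory in the registers for $A$ or $\cU$ need not be followed after it has left the tube, because the outcome is then decided. So for $k=j$ only the points (\ref{pts}) are used. For the last assertion it suffices to keep a flag for agreement with the given $\omega_{j-2}$.
\end{proof}

Let $(\omega,z)$ be admissible. Put $p_n=Q(B_n)$ if $B_n$ is one of the events $\cU$. Put $p_n=\beta_k$ if $B_n$ is $\cD$ or $\cT_k$ and has level $k$. By (\ref{adm}) and Lemma~\ref{rare}(b),
\[
Q(B_n)\le p_n,\qquad\sum_np_n\le1 .
\]
The following \emph{test} is the union sampler of \cite{KLM}, with upper bounds in place of exact probabilities.
\begin{enumerate}
\item Choose the index $n$ with probability $p_n$. With the remaining probability report ``none''.
\item Compute $Q(B_n)$. With probability $1-Q(B_n)/p_n$ report ``none''.
\item Draw $\omega_k$ from $Q(\,\cdot\,|B_n)$, where $k$ is the level of $B_n$. If one of $B_1,\dots,B_{n-1}$ occurs for this $\omega_k$, report ``none''. Otherwise report $(n,\omega_k)$.
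\end{enumerate}

\begin{lemma}\label{test}
The test reports $(n,\omega')$ with probability
\[
Q(B_n\text{ is the first event of the list that occurs, and }\omega_k=\omega').
\]
It reports ``none'' with probability $Q(\text{no exceptional event occurs})$. Its expected cost is at most $N_j^C$. Apart from the points (\ref{pts}), it makes at most $C$ queries on average.
\end{lemma}

\begin{proof}
The events $B_1,\dots,B_n$ are determined by $\omega_k$. Multiplying the probabilities of the three stages gives the first formula. The second follows by taking the complement. By Lemma~\ref{dp} and direct evaluation of the preceding events, stages 2 and 3 cost at most $N_k^C$. For $k=j$ they use only the points (\ref{pts}). The other levels contribute at most $\sum_{k\ge m}\beta_kN_k^C\le C$ to the expected cost.
\end{proof}

\section{Convergence theorem}

If a round does not end with the report ``none'', we keep the noise that has been revealed and begin a new round at a higher level.

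\subsection{Simulation algorithm}

\begin{itemize}
\item \textit{Set $N_0=\max(N_*,\lceil r^{-2/(1-6\gamma)}\rceil)$, so that $r_j\le r$ for all $j$. Start with round $j=0$.}
\item \textit{In round $j$ the value of $\omega_{j-2}$ is known. Draw $\omega_j$ conditionally on it. Compute $Z^j$ and $z^j$ from left to right, storing the answers to all queries. As soon as $|Z^j(t)-z^j(t)|>r_j/4$, break off and pass to round $j+2$ with $\omega_j$.}
\item \textit{Otherwise check (\ref{adm}) for the pair $(\omega_{j-2},z^j)$ by Lemma~\ref{dp}. If the pair is not admissible, pass to round $j+2$ with $\omega_j$.}
\item \textit{If it is admissible, keep the pair, discard the rest of $\omega_j$, and run the test of Subsection~\ref{first}. If the test reports ``none'', return $\overline Z=z^j$ and stop. If it reports $(n,\omega_k)$, pass to round $k+2$ with $\omega_k$.}
\end{itemize}

\begin{theorem}\label{main}
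Let $\epsilon>0$ and let $\gamma$ be sufficiently small in terms of $d$ and $\epsilon$. For every $r\in(0,1)$ the above method is $r$-uniform on $\cL$. Uniformly over $\cL$, its expected number of queries is at most $Cr^{-d-2-\epsilon}$ and its expected total number of operations is at most $Cr^{-C}$.
\end{theorem}

\begin{proof}
On the probability space of Section~2 consider an ideal procedure that sees all increments. It follows the same rules, with two changes. It reads $\omega_j$ instead of drawing it. In place of the test it finds the first exceptional event that actually occurs, or reports ``none'' if there is no such event. By Theorem~\ref{shadow}, if it stops in round $j$, its output is almost surely within $r_j\le r$ of $Z$.

We show that the data retained by the method and by the ideal procedure have the same law. For the ideal procedure, the event that round $j$ is entered and all data retained up to then are determined by $\omega_{j-2}$. This follows by induction, because the events that precede an event of level $k$ in the list have levels at most $k$. So on entering round $j$ the conditional law of the noise is $P(\,\cdot\,|\omega_{j-2})$, and this is the law from which the method draws. If the test is reached, the retained information is exactly the event $A$, so the conditional law is $Q$. By Lemma~\ref{test} the report of the method then has the same law as the ideal report. The two procedures therefore agree in law round by round.

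Suppose that the ideal procedure enters round $k+2$, where $k\ge0$. Then either the event in Lemma~\ref{rare}(a) fails at level $k$, or $\cD^{j,k}$ occurs for some $j<k$ with $m(j)=k$, or $\cT_k$ occurs. By Lemma~\ref{rare},
\begin{equation}
P(\text{round }k+2\text{ is entered})\le(k+2)\beta_k. \label{enter}
\end{equation}
The right side is summable, so both procedures stop almost surely. Their outputs have the same law, and hence the method is $r$-uniform.

Given that round $j$ is entered, its expected cost is at most $N_j^C$, by Lemmas~\ref{dp} and~\ref{test}. By (\ref{enter}), all rounds after the first have a total expected cost of at most
\[
\sum_{k\ge0}(k+2)\beta_kN_k^{4C}\le C .
\]
The first round costs at most $N_0^C\le Cr^{-C}$ on average. Except for at most $C$ queries on average, it queries only the points (\ref{pts}). The same holds if it is broken off, with the part of $z^0$ computed so far. By (\ref{count}) the expected number of queries is at most
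\[
CN_0^{1+d/2+3\gamma d}\le Cr^{-(d+2+6\gamma d)/(1-6\gamma)} .
\]
For small $\gamma$ the last exponent is at most $d+2+\epsilon$ in absolute value.
\end{proof}

\begin{remark}\rm
The approximation can afterwards be refined along the same trajectory, as is required in \cite{BCD}. Suppose that the method stopped in round $j$. Let $A_0$ be the event that $A$ occurs and no exceptional event does, and let $M\ge m(j)$. On $A_0$ we have $\|Z^M-Z\|_\infty\le4N_M^{-1/2}$. If the events $\cT_k$ with $k>M'$ are ignored, the probabilities $P(A_0\cap\{\omega_M=\omega'\})$ become finite sums and change by at most $\sum_{k>M'}\beta_k$. So they can be computed to any prescribed accuracy. A comparison of a uniform random number with such a quantity ends almost surely after finitely many operations; this is the series method \cite{Dev}. Hence $\omega_M$ can be drawn from $P(\,\cdot\,|A_0)$ by inversion, and the step can be repeated for larger $M$. We claim no cost bound for these refinements.
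\end{remark}

\section{A lower bound for all methods}

We now show that the dimension must appear in the exponent. As is usual in information-based complexity \cite{TWW}, we run the method on a simple equation and then change the coefficients away from the queried points. With few queries, some narrow cone remains almost unexplored. Inside this cone we choose $\sigma$ so that the simulated trajectory of $w$ drives the solution outwards at an exponential rate.

\begin{theorem}\label{lower}
There are $c,r_*>0$, depending only on $d$, such that the following holds for $r<r_*$. Suppose that for every $(b,\sigma)\in\cL$ the output $\overline Z$ of a method can be coupled with $Z$ so that
\begin{equation}
P(\|\overline Z-Z\|_\infty>r)\le\exp(-r^{-2}). \label{weak}
\end{equation}
Then for $b=0$, $\sigma=0$ the method makes, with probability at least $1/2$, more than
\[
c\,r^{-d-1}\Big(\ln\frac1r\Big)^{-2d}
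\]
queries. In particular, this holds for every method that is $r$-uniform on $\cL$.
\end{theorem}

\begin{proof}
Only the first coordinate of the Wiener process is used, and in this proof we denote it by $w$. Throughout, $r$ is sufficiently small. Put
\[
\lambda=300(2d+2)\ln\frac1r,\qquad M=\lfloor(\lambda r)^{-2}\rfloor,\qquad\delta=\frac1M,\qquad\kappa=\frac{\delta}{2r}.
\]
Then $\lambda^2r^2\le\delta\le2\lambda^2r^2$ and $\kappa\le1$.

\smallskip\emph{Cones.} Let $V$ be the set of vectors $v=(1,v_2,\dots,v_d)$ with $v_l\in2\kappa\mathbb Z\cap[0,1]$. For $v\in V$ define
\[
g_v(x)=\tfrac13\min\big\{(\kappa x_1-|x-x_1v|)^+,\ 3\kappa r\big\}.
\]
This function has Lipschitz constant at most $1$, and
\begin{equation}
0\le g_v\le\kappa r,\qquad g_v(\theta v)=\kappa\theta/3\quad\text{for }0\le\theta\le3r. \label{ray}
\end{equation}
The cones $\{g_v>0\}$ are pairwise disjoint, since a common point of two of them would give $|v-v'|<2\kappa$. The number $\#V$ of cones is of order $\kappa^{1-d}$. Put $n=\lfloor M\,\#V/10\rfloor$. Then $n$ is of order $r^{-d-1}\lambda^{-2d}$, and $n+1\le r^{-d-1}$. We assume that for zero coefficients the method makes at most $n$ queries with probability at least $1/2$, and we derive a contradiction.

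\smallskip\emph{Windows.} Call the intervals $[i\delta,(i+1)\delta]$ that are contained in $[1/2,1]$ windows. Let $\chi_i$ be the symmetric tent function of height $1$ on the $i$th window, and put $J_i(y)=-\int\chi_i'(t)y(t)dt$. Then
\begin{equation}
|J_i(y)-J_i(y')|\le2\|y-y'\|_\infty. \label{J}
\end{equation}
The variables $J_i(w)=\int\chi_idw$ are independent with law $\mathcal N(0,\delta/3)$, and $P(|J_i(w)|\ge\sqrt\delta/3)>1/2$. There are at least $M/2-1$ windows. So, with probability tending to one as $r\to0$, at least $M/5$ of them satisfy $|J_i(w)|\ge\sqrt\delta/3$.

Call a window \emph{large} if $|J_i(\overline w)|\ge\sqrt\delta/4$. For zero coefficients $X=0$. By (\ref{weak}), (\ref{J}) and $\sqrt\delta\ge40r$, the following event has probability at least $1/4$ in the run with zero coefficients:
\begin{equation}
\text{at most $n$ queries are made, $\|\overline X\|_\infty\le r$, and at least $M/5$ windows are large.} \label{Om}
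\end{equation}

\emph{The perturbed equation.} Consider a run in which (\ref{Om}) holds. Choose $v\in V$ whose cone contains the spatial points of at most $M/10$ queries. Each of these queries has its time in the interior of at most one window. Discard those windows. For the remaining large windows put $s_i=\operatorname{sign}J_i(\overline w)$, and for all other windows put $s_i=0$. At least $M/10$ of the $s_i$ are nonzero.

Divide $[0,1/2]$ into $n+1$ equal intervals and choose one of them, $I$, with no query time in its interior. Let $f(t)$ be the distance from $t$ to $\R\setminus I$. Then
\[
\theta_0:=\int_0^{1/2}f(t)dt=\frac1{16(n+1)^2}\ge\frac{r^{2d+2}}{16}.
\]
With $u=\sum_is_i\chi_i$, define
\begin{equation}
b(t,x)=f(t)v,\qquad\text{first column of }\sigma(t,x)=u(t)g_v(x)v, \label{adv}
\end{equation}
and let the other columns of $\sigma$ vanish. The Lipschitz constant of $\sigma$ in time is at most $(2/\delta)\kappa r=1$. Hence $(b,\sigma)\in\cL$. By construction both coefficients vanish at every queried point.

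The triple $(v,(s_i),I)$ has at most $3^M(n+1)\#V$ possible values. So one fixed triple is suitable for a set of runs satisfying (\ref{Om}) whose probability is at least
\[
\frac{3^{-M}}{4(n+1)\#V}>\exp(-r^{-2}).
\]
Apply the method to the corresponding equation (\ref{adv}), using the same random numbers. On this set of runs it receives the same answers as before, and so it returns the same output. By (\ref{weak}), for equation (\ref{adv}) the following therefore hold together with positive probability:
\[
\|\overline Z-Z\|_\infty\le r,\qquad\|\overline X\|_\infty\le r,\qquad s_iJ_i(\overline w)\ge\sqrt\delta/4\quad\text{whenever }s_i\ne0 .
\]
On this event $\|X\|_\infty\le2r$. By (\ref{J}) we also have $s_iJ_i(w)\ge\sqrt\delta/5$ whenever $s_i\neq0$, and hence
\begin{equation}
\int_{1/2}^1u\,dw=\sum_is_iJ_i(w)\ge\frac M{10}\cdot\frac{\sqrt\delta}5=\frac1{50\sqrt\delta}. \label{gain}
\end{equation}

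\emph{The contradiction.} The solution for (\ref{adv}) is $X(t)=\theta(t)v$, where $\theta(1/2)=\theta_0$ and $d\theta=u(t)g_v(\theta v)dw$ on $[1/2,1]$. By (\ref{ray}) this equation is linear until $\theta$ reaches $3r$. On the above event it never does, because $|\theta|=|X|\le2r$. So, using (\ref{gain}),
\[
\theta(1)=\theta_0\exp\Big(\frac\kappa3\int_{1/2}^1u\,dw-\frac{\kappa^2}{18}\int_{1/2}^1u^2dt\Big)\ge\theta_0\exp\Big(\frac{\sqrt\delta}{300r}-1\Big).
\]
Since $\sqrt\delta/(300r)\ge(2d+2)\ln(1/r)$, we get $\theta(1)\ge1/(16e)>2r$. This contradicts $\|X\|_\infty\le2r$.
\end{proof}

Theorems~\ref{main} and~\ref{lower} together give (\ref{bounds}).

\begin{remark}\rm
The growth of the exponent with $d$ is not due to the requirement of returning $\overline w$, nor to the time dependence of the coefficients. Suppose that a method returns only $\overline X$, and let $d\ge2$. Use one coordinate of $X$ to carry $w$, and apply the proof to the other $d-1$ coordinates. The lower bound becomes $r^{-d}$, up to logarithms. For $d\ge3$ let a further coordinate carry the time. Then (\ref{adv}) becomes an autonomous equation with Lipschitz constant at most $2$, and the bound is $r^{-d+1}$, up to logarithms. The upper bound of Theorem~\ref{main} applies to both variants.
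\end{remark}

\section{Simulation for non-Lipschitz coefficients}

The Lipschitz condition is what gives the polynomial cost. For the mere existence of a uniform method, well-posedness is enough. The proof uses uniqueness to make an exhaustive search terminate, as Collins and Gra\c ca \cite{CG} did for ordinary differential equations.

\begin{theorem}\label{general}
Let $b$ and $\sigma$ be continuous with $|b(t,x)|+|\sigma(t,x)|\le L(1+|x|)$. Suppose that the law of $Z=(w,X)$ is the same for all weak solutions of (\ref{sde}). Suppose also that the method is given $L$ and a modulus of continuity of $(b,\sigma)$ on every bounded set. Then for every $r>0$ there is an $r$-uniform method.
\end{theorem}

\begin{proof}
Let $\mathcal A_t$ be the generator of $Z$, and let $\mu_*$ be the law of $Z$ on the space of continuous paths starting at $0$. Then $\mu_*$ is the unique solution of the martingale problem for $\mathcal A_t$ (see \cite[Section~5.4]{KS}). So it is the only law under which all functionals
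\[
\Psi(z)=g(z(s_1),\dots,z(s_k))\Big(f(z(t))-f(z(s))-\int_s^t\mathcal A_uf(z(u))du\Big)
\]
have mean zero. Here $s_1,\dots,s_k\le s<t$ are rational. The functions $f$ and $g$ run through the compactly supported tensor-product cubic splines with equidistant rational knots and rational coefficients. Enumerate these functionals as $\Psi_1,\Psi_2,\dots$. Each of them is bounded and uniformly continuous, with a known bound and modulus, and it can be evaluated on a polygon to any accuracy.

Let $H(z)$ be the H\"older seminorm of order $1/4$. The standard moment estimates and Kolmogorov's criterion give a number $R$, computable from $L,d,q$, with $EH(Z)\le R-1$. Equip the laws with the transport metric for the cost $\min(1,\|z-z'\|_\infty)$. The set $\cK$ of laws $\mu$ with $\int Hd\mu\le R$ is compact.

For each $n$ we can list a finite set $\cK_n\subset\cK$ of finitely supported laws on polygons, one of which is within $1/n$ of $\mu_*$. Indeed, modify $\mu_*$ as follows. Replace the paths with $H>3nR$ by the zero path. Interpolate the others linearly on a fine grid, which does not increase $H$. Round the nodal values so finely that $H$ grows by at most $1$. Finally, round the weights down and give the remaining mass to the zero path. The required mesh sizes depend only on $n,R,d,q$, so it suffices to list all laws in $\cK$ of the resulting form.

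We can compute numbers $\epsilon_{i,n}$, tending to $0$ as $n\to\infty$, such that $|\int\Psi_id\mu|\le\epsilon_{i,n}$ for all $\mu$ within $1/n$ of $\mu_*$. For $\mu\in\cK_n$ and $i\le n$ evaluate $\int\Psi_id\mu$ to accuracy $1/n$. Retain $\mu$ if the $i$th result is at most $\epsilon_{i,n}+1/n$ in absolute value for every $i\le n$. The law within $1/n$ of $\mu_*$ is retained. Every limit point of retained laws, as $n\to\infty$, gives mean zero to all $\Psi_i$ and so equals $\mu_*$. By compactness the diameter of the retained set tends to zero. This diameter can be computed by finitely many linear programs, and every retained law is within the diameter plus $1/n$ of $\mu_*$. Thus $E\varphi(Z)$ can be computed to any prescribed accuracy for each bounded Lipschitz functional $\varphi$ that has known constants and can be evaluated on polygons.

Now enumerate the polygons with rational nodes as $z_1,z_2,\dots$, and put
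\[
\psi_i(z)=\min\big(1,(2-2\|z-z_i\|_\infty/r)^+\big),\qquad\varphi_i=\psi_i\prod_{l<i}(1-\psi_l).
\]
The polygons are dense, so $\sum_i\varphi_i=1$. Draw an index $i$ with probability $E\varphi_i(Z)$ by inversion and the series method, which stops almost surely, and return $z_i$. To obtain the coupling, choose $i$ with conditional probability $\varphi_i(Z)$ given $Z$. Since $\varphi_i(Z)>0$ implies $\|Z-z_i\|_\infty<r$, the bound (\ref{uni}) holds.
\end{proof}

\begin{example}\rm
The CIR equation $dV=k(\lambda-V)dt+\sigma\sqrt{V^+}dw$ has coefficients of linear growth with an explicit modulus of continuity. It is pathwise unique by the Yamada-Watanabe theorem. So Theorem~\ref{general} applies to the pair $(w,V)$ for all positive $k,\lambda,\sigma$, including the range $4k\lambda\le\sigma^2$ that is not covered by the near-zero construction of \cite{MS1}. It applies in the same way to the Heston model, with the variance, the logarithmic price and both driving Wiener processes simulated jointly.
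\end{example}

\begin{thebibliography}{99}

\bibitem{BY} M.T. Barlow, M. Yor (1982). Semi-martingale inequalities via the Garsia-Rodemich-Rumsey lemma, and applications to local times. \emph{J. Funct. Anal.} 49, 198--229.

\bibitem{BPR} A. Beskos, S. Peluchetti, G. Roberts (2012). $\varepsilon$-strong simulation of the Brownian path. \emph{Bernoulli} 18, 1223--1248.

\bibitem{BCD} J. Blanchet, X. Chen, J. Dong (2017). $\varepsilon$-strong simulation for multidimensional stochastic differential equations via rough path analysis. \emph{Ann. Appl. Probab.} 27, 275--336.

\bibitem{BJL} J. Blanchet, J. Jin, H. Liu (2026). Exact simulation of multivariate diffusions and bridges. arXiv:2610.11330.

\bibitem{BS} J. Blanchet, K. Sigman (2011). On exact sampling of stochastic perpetuities. \emph{J. Appl. Probab.} 48A, 165--182.

\bibitem{BZ} J. Blanchet, F. Zhang (2020). Exact simulation for multivariate It\^o diffusions. \emph{Adv. Appl. Probab.} 52, 1003--1034.

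\bibitem{CH} N. Chen, Z. Huang (2013). Localization and exact simulation of Brownian motion-driven stochastic differential equations. \emph{Math. Oper. Res.} 38, 591--616.

\bibitem{CG} P. Collins, D.S. Gra\c ca (2009). Effective computability of solutions of differential inclusions: the ten thousand monkeys approach. \emph{J. Univers. Comput. Sci.} 15, 1162--1185.

\bibitem{DH} M. Deaconu, S. Herrmann (2021). Strong approximation of Bessel processes. arXiv:2106.00397.

\bibitem{Dev} L. Devroye (1986). \emph{Non-Uniform Random Variate Generation}. Springer.

\bibitem{HHM} M. Hefter, A. Herzwurm, T. M\"uller-Gronbach (2019). Lower error bounds for strong approximation of scalar SDEs with non-Lipschitzian coefficients. \emph{Ann. Appl. Probab.} 29, 178--216.

\bibitem{HJ} M. Hefter, A. Jentzen (2019). On arbitrarily slow convergence rates for strong numerical approximations of Cox-Ingersoll-Ross processes and squared Bessel processes. \emph{Finance Stoch.} 23, 139--172.

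\bibitem{KS} I. Karatzas, S.E. Shreve (1991). \emph{Brownian Motion and Stochastic Calculus}, 2nd ed. Springer.

\bibitem{KLM} R.M. Karp, M. Luby, N. Madras (1989). Monte-Carlo approximation algorithms for enumeration problems. \emph{J. Algorithms} 10, 429--448.

\bibitem{KMT} J. Koml\'os, P. Major, G. Tusn\'ady (1975). An approximation of partial sums of independent RV's, and the sample DF. I. \emph{Z. Wahrsch. Verw. Gebiete} 32, 111--131.

\bibitem{MS1} G.N. Milstein, J. Schoenmakers (2015). Uniform approximation of the Cox-Ingersoll-Ross process. \emph{Adv. Appl. Probab.} 47, 1132--1156. arXiv:1312.0876.

\bibitem{MS2} G.N. Milstein, J. Schoenmakers (2016). Uniform approximation of the Cox-Ingersoll-Ross process via exact simulation at random times. \emph{Adv. Appl. Probab.} 48, 1095--1116.

\bibitem{PJR} M. Pollock, A.M. Johansen, G.O. Roberts (2016). On the exact and $\varepsilon$-strong simulation of (jump) diffusions. \emph{Bernoulli} 22, 794--856.

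\bibitem{TWW} J.F. Traub, G.W. Wasilkowski, H. Wo\'zniakowski (1988). \emph{Information-Based Complexity}. Academic Press.

\end{thebibliography}

\end{document}
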